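\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Cohen-Macaulay graphs of girth at least five]
{Cohen-Macaulay graphs of girth at least five: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short inductive proof of the known classification of Cohen-Macaulay
graphs of girth at least $5$. It does not use the classification of
well-covered graphs of that girth.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a field and $G$ a finite simple graph on the vertices $1,\ldots,n$.
The monomials $x_ix_j$, where $ij$ runs over the edges of $G$, generate the
\emph{edge ideal} $I(G)$ of $R=k[x_1,\ldots,x_n]$. One says that $G$ is
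\emph{Cohen-Macaulay} when the ring $R/I(G)$ is. Such a graph is always
\emph{well-covered}: its maximal independent sets all have one size.

In general the Cohen-Macaulay property depends on $k$, but it has a simple
description when $G$ has \emph{girth at least $5$}, that is, when $G$ has no
triangle and no $4$-cycle. Hoang, Minh and Trung \cite[Theorem 2.4]{HMT} and,
independently, B\i y\i ko\u{g}lu and Civan \cite[Theorem 20]{BC} showed that a
connected graph of this kind is Cohen-Macaulay exactly when it is a single
vertex or can be partitioned into pendant edges and basic $5$-cycles. They also
showed that it is then vertex decomposable. Both proofs start from the theorem
of Finbow, Hartnell and Nowakowski \cite{FHN}, by which a connected well-covered
graph of girth at least $5$ has such a partition unless it is one of six graphs
$K_1$, $C_7$, $P_{10}$, $P_{13}$, $Q_{13}$, $P_{14}$. The last five are then
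checked not to be Cohen-Macaulay. Almost all of the difficulty thus lies in
\cite{FHN}, a paper of $25$ pages.

The purpose of this note is to prove the full statement of
\cite[Theorem 2.4]{HMT} without any structure theorem for well-covered graphs
(see Theorem \ref{main}). Deleting the closed neighborhood of a vertex preserves
the Cohen-Macaulay property, so by induction \emph{every} graph obtained in this
way already has a partition. Examining a few of these partitions, we find either
a part that can be split off from $G$ or a component that is a $7$-cycle (see
Proposition \ref{key}). The four larger exceptional graphs never appear, and we
do not recover their list. The only results we quote are textbook facts on
Cohen-Macaulay complexes.

Several ingredients come from earlier work. The partition itself is due to
\cite{FHN}. Lemma \ref{vd} is a special case of results of Randerath and
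Volkmann \cite{RV} and of \cite[Theorem 2.3]{HMT}, and we prove it with the same
kind of shedding vertex as \cite{HMT}. It was observed in
\cite[Proposition 19]{BC} that each of the larger exceptional graphs reduces to
$C_7$ by deleting closed neighborhoods. Induction through such deletions was
applied to well-covered graphs without induced $4$-, $5$- and $7$-cycles in
\cite{BC}, and to those without $3$-, $5$- and $7$-cycles by Castrill\'on, Cruz
and Reyes \cite{CCR}. The latter paper also removes a basic $5$-cycle as the
closed neighborhood of two of its vertices. What appears to be new is the direct
proof of Proposition \ref{key}, which carries the induction through in the
presence of $5$-cycles.

Section 1 fixes the notation and describes the classes of graphs involved.
Section 2 contains the proof of the classification.

\section{Preliminaries}

We write $N(v)$ for the set of neighbors of a vertex $v$ of $G$, and put
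$N[v]=N(v)\cup\{v\}$. For an independent set $S$, let
$$N[S]=\bigcup_{v\in S}N[v],\qquad G_S=G\setminus N[S],\qquad G_v=G_{\{v\}}.$$
The graph with no vertices is allowed. We have $(G_S)_T=G_{S\cup T}$ for every
independent set $T$ of $G_S$. Each component of $G$ has the form $G_S$: take for
$S$ a maximal independent set of the union of the other components.

The largest size of an independent set of $G$ is denoted by $\alpha(G)$. For
$Q\subseteq V(G)$, the number $\alpha(Q)$ refers to the subgraph induced on $Q$.
Adding $S$ to a maximal independent set of $G_S$ gives a maximal independent set
of $G$. Hence, if $G$ is well-covered, then so is $G_S$, and
\begin{equation}\label{alpha}
\alpha(G)=|S|+\alpha(G_S).
\end{equation}

A graph $G$ is \emph{vertex decomposable} if it has no edges, or if there is a
vertex $x$ such that $G\setminus x$ and $G_x$ are vertex decomposable and no
independent set of $G_x$ is a maximal independent set of $G\setminus x$ (see
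\cite[Lemma 4]{W}).

The independent sets of $G$ form a simplicial complex $\Delta(G)$ with
Stanley-Reisner ring $R/I(G)$, and the link of a face $S$ is $\Delta(G_S)$. We
use three standard facts. A pure vertex decomposable complex is shellable
\cite{PB}, and therefore Cohen-Macaulay. A Cohen-Macaulay complex is pure.
Finally, by Reisner's criterion \cite{R}, the reduced homology over $k$ of every
link in a Cohen-Macaulay complex vanishes below the dimension of that link. See
\cite[Chapters II and III]{S}. For graphs these facts give the following.

\begin{lem}\label{standard}
A well-covered vertex decomposable graph is Cohen-Macaulay. If $G$ is
Cohen-Macaulay, then $G$ is well-covered and no $G_S$ is a $7$-cycle.
\end{lem}

\begin{proof}
Only the last assertion needs an argument. The complex $\Delta(C_7)$ is connected
and two-dimensional, with $7$ vertices, $14$ edges and $7$ triangles. Its Euler
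characteristic is $0$, so its first homology is nonzero over every field. By
Reisner's criterion it is not a link in $\Delta(G)$.
\end{proof}

\emph{From now on all graphs have girth at least $5$.} In particular every
$5$-cycle is induced, and:
\begin{enumerate}
\item[(G1)] A vertex of $G_v$ has at most one neighbor in $N(v)$. So its degree
drops by at most one on passing from $G$ to $G_v$.
\item[(G2)] A vertex outside an edge or a $5$-cycle has at most one neighbor on
that edge or cycle.
\end{enumerate}

A \emph{leaf} is a vertex of degree $1$, and an edge containing a leaf is
\emph{pendant}. A $5$-cycle is \emph{basic} if each of its edges has an end of
degree $2$. We always label a basic $5$-cycle $c_1c_2c_3c_4c_5$ so that $c_2$,
$c_4$ and $c_5$ have degree $2$. The edge \emph{opposite} a vertex of a $5$-cycle
joins the two other vertices of the cycle that are not adjacent to it.

\begin{defn}
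A \emph{piece} of $G$ is an isolated vertex, a pendant edge or a basic $5$-cycle,
regarded as a set of vertices. A \emph{tiling} of $G$ is a partition of $V(G)$
into pieces, which are then called its \emph{tiles}.
\end{defn}

Two rules are immediate for every tiling:
\begin{enumerate}
\item[(T1)] A leaf and its neighbor form a tile.
\item[(T2)] If a vertex has degree $2$ and neither of its neighbors is a leaf,
then its tile is a $5$-cycle through both neighbors.
\end{enumerate}

The classification in \cite{HMT} is phrased with three classes of graphs, which
go back to \cite{FHN,RV}. A \emph{simplex} of $G$ is a closed neighborhood $N[v]$
that is a clique.
\begin{itemize}
\item $G\in\mathcal{PC}$ if all the pendant edges and all the basic $5$-cycles of
$G$ together partition $V(G)$.
\item $G\in\mathcal{SC}$ if all the simplexes and all the basic $5$-cycles of $G$
together partition $V(G)$.
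\item $G\in\mathcal{SQC}$ if $V(G)$ has a partition in which each part is a
simplex, a basic $5$-cycle, or a pair of adjacent vertices of degree $2$ on a
so-called basic $4$-cycle. Parts of the last type cannot occur in our graphs.
\end{itemize}
Note that the disjointness of the basic $5$-cycles is part of the definition of
$\mathcal{PC}$ (see \cite[Section 2]{BC}); it is left implicit in \cite{HMT}.

\begin{lem}\label{classes}
In a tiling of $G$, every piece of $G$ is a tile. If $G$ is connected, then each
of the following is equivalent to the existence of a tiling: $G$ is a vertex or
lies in $\mathcal{PC}$; $G\in\mathcal{SC}$; $G\in\mathcal{SQC}$.
\end{lem}

\begin{proof}
Isolated vertices are tiles, and so are pendant edges by (T1). Let
$c_1c_2c_3c_4c_5$ be a basic $5$-cycle. By (T2) at $c_4$ and at $c_5$, some tile
is a $5$-cycle containing the path $c_3c_4c_5c_1$. Its fifth vertex is $c_2$,
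since $G$ has no $4$-cycle. This proves the first assertion.

As $G$ has no triangle, its simplexes are its isolated vertices and its pendant
edges. So $G\in\mathcal{SQC}$ means that $G$ has a tiling, and $G\in\mathcal{SC}$
means that the set of all pieces is a tiling. These conditions agree by the first
assertion. The classes $\mathcal{SC}$ and $\mathcal{PC}$ differ only in that the
former admits isolated vertices.
\end{proof}

\section{Tilings and the Cohen-Macaulay property}

In this section we show that the Cohen-Macaulay graphs of girth at least $5$ are
the graphs with a tiling. We start with the easier direction.

\begin{lem}\label{vd}
If $G$ has a tiling, then $G$ is well-covered and vertex decomposable, and
$\alpha(G)$ is the sum of $\alpha(Q)$ over the tiles $Q$.
\end{lem}

\begin{proof}
A maximal independent set $F$ meets every closed neighborhood. So it has exactly
one vertex in each tile of size $1$ or $2$. A basic $5$-cycle contains the sets
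$N[c_2]$, $N[c_4]$, $N[c_5]$, which have no common vertex, so it contains exactly
two vertices of $F$. Hence $G$ is well-covered and $\alpha(G)$ is as stated.

We prove vertex decomposability by induction on $|V(G)|$, and may assume that $G$
has an edge. Call a vertex $y$ of a tile $Q$ with $|Q|\ge2$ a \emph{gate} if no
neighbor of $y$ in $Q$ has a neighbor outside $Q$. Every such tile has a gate,
namely the neighbor of a leaf or the vertex $c_1$. Moreover, every vertex with a
neighbor outside its own tile is a gate. If a gate is deleted, the rest of its
tile $Q$ is an isolated vertex, or a path on four vertices whose ends are leaves.
In both cases it splits into pieces whose independence numbers add up to
$\alpha(Q)$. Also, a piece remains a piece when vertices outside it are deleted.

Now let $x$ be a gate, lying in the tile $P$. By the above, $G\setminus x$ has a
tiling and $\alpha(G\setminus x)=\alpha(G)$. On passing to $G_x$, each tile other
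than $P$ loses at most one vertex by (G2), and that vertex is a gate. What
remains of $P$ is either empty or the edge opposite $x$. That edge has an end of
degree $2$ in $G$, so it is pendant in $G_x$. Thus $G_x$ has a tiling too. By
induction, $G\setminus x$ and $G_x$ are well-covered and vertex decomposable.
Since $\alpha(G_x)<\alpha(G)=\alpha(G\setminus x)$, no independent set of $G_x$
is maximal in $G\setminus x$.
\end{proof}

For the converse we split off one tile at a time.

\begin{lem}\label{extend}
Let $G$ be well-covered. Let $S$ consist of one vertex of degree at most $1$, or
of two nonadjacent vertices of degree $2$ on a $5$-cycle. If $G_S$ has a tiling,
then so has $G$.
\end{lem}

\begin{proof}
The set $N[S]$ induces a vertex, an edge or a $5$-cycle, and $\alpha(N[S])=|S|$.
Adding it to a tiling of $G_S$ gives a partition of $V(G)$. We show that each
part $Q$ is a piece of $G$. By \eqref{alpha} and Lemma \ref{vd}, the numbers
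$\alpha(Q)$ add up to $\alpha(G)$. Hence every maximal independent set of $G$ has
exactly $\alpha(Q)$ vertices in $Q$.

If $Q$ is a single vertex, then it lies in every maximal independent set, so it
is isolated. If $Q$ is an edge or a $5$-cycle but not a piece, then two adjacent
vertices $x,y\in Q$ have neighbors $x',y'$ outside $Q$. By the girth assumption,
$x'$ and $y'$ are distinct and nonadjacent. If $Q$ is an edge, then a maximal
independent set containing $x'$ and $y'$ misses $Q$. If $Q$ is a $5$-cycle, let
$z$ be its vertex opposite $xy$. Then $\{x',y',z\}$ is independent by (G2), and a
maximal independent set containing it meets $Q$ only in $z$. Both outcomes are
contradictions.
\end{proof}

It remains to find a set $S$ as in Lemma \ref{extend} when $G$ has no vertex of
degree at most $1$. This is the main step.

\begin{prop}\label{key}
Let $G$ be a nonempty well-covered graph of minimum degree $\delta\ge2$ such that
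$G_v$ has a tiling for every vertex $v$. Assume that
\begin{equation}\tag{$*$}\label{star}
\text{no $5$-cycle of $G$ contains two nonadjacent vertices of degree $2$.}
\end{equation}
Then some component of $G$ is a $7$-cycle.
\end{prop}

\begin{proof}
We distinguish two cases. The first produces the $7$-cycle, and the second turns
out to be impossible.

\medskip
\textbf{Case 1:} \emph{Two vertices $a,b$ of degree $2$ have a common neighbor
$w$.} Write $N(a)=\{w,a'\}$ and $N(b)=\{w,b'\}$. By the girth assumption and
\eqref{star}, $a'awbb'$ is an induced path.

We first show that $a'$ and $b'$ have degree $2$. Choose a neighbor $a''\ne a$ of
$a'$. It lies off the path, so it is not adjacent to $a$ or $b$. It is not
adjacent to $w$ either, as there is no $4$-cycle. Thus $a,w,b$ belong to
$G_{a''}$, where $a$ is a leaf. By (T1), $aw$ is a tile of $G_{a''}$. The tile of
$b$ avoids $w$, so it is not a cycle, and $b$ is not isolated. Hence this tile is
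the pendant edge $bb'$, and its leaf is $b'$ because $b$ is also adjacent to $w$.
By (G1), $b'$ has degree $2$ in $G$, and its second neighbor $b''$ is adjacent to
$a''$. By symmetry $a'$ has degree $2$ as well. We have found a $7$-cycle
$$Z=w\,a\,a'\,a''\,b''\,b'\,b.$$

Next we show that $w$ has degree $2$. Suppose not, and consider
$G_{a'}=G\setminus\{a,a',a''\}$. In this graph $w$ is not a leaf, while $b$ and
$b'$ have degree $2$. By (T2), the tile of $b$ is a basic $5$-cycle $wbb'b''y$ of
$G_{a'}$. Since $G$ has no triangle, $y$ is adjacent to neither $a$ nor $a''$. So
$y$ has the same degree in $G_{a'}$ as in $G$. This degree is at least $3$, by
\eqref{star} applied to $y$ and $b$. As the cycle is basic, $w$ has degree $2$ in
$G_{a'}$. Thus $w$ has exactly one neighbor $y$ in $G$ other than $a$ and $b$,
and $y$ is adjacent to $b''$. By symmetry $y$ is also adjacent to $a''$, which
gives a triangle.

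Now $a'$ and $w$ are two vertices of degree $2$ with the common neighbor $a$. The
first step, applied to this pair, shows that $a''$ has degree $2$. The same holds
for $b''$. Hence $Z$ is a component of $G$.

\medskip
\textbf{Case 2:} \emph{No two vertices of degree $2$ have a common neighbor.} Let
$v$ be any vertex of degree $\delta$. By (G1), a vertex of degree at most $1$ in
$G_v$ would have degree $2$ in $G$ and would share a neighbor with $v$. Then $v$
would have degree $\delta=2$ too, which is excluded. Therefore
\begin{equation}\label{pentagons}
\text{if $\deg_G(v)=\delta$, then all tiles of $G_v$ are $5$-cycles.}
\end{equation}
Fix such a vertex $v$, and let $C^1,\ldots,C^m$ be the tiles of $G_v$. Here
$m\ge1$, since a neighbor of $v$ has a second neighbor, which lies in $G_v$. Call
a vertex of $G_v$ \emph{marked} if it has a neighbor in $N(v)$. By (G2), each
$C^i$ has at most $\delta$ marked vertices.

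\smallskip
\emph{Claim. If $w\in C^i$ has degree $2$ in $G_v$ and degree $\delta$ in $G$,
then both ends of the edge of $C^i$ opposite $w$ are marked.}
\smallskip

The idea is to interchange $v$ and $w$. By \eqref{pentagons}, all tiles of $G_w$
are $5$-cycles; let $D$ be the one containing $v$. We have
$$\deg_{G_w}(v)=\delta-|N(v)\cap N(w)|=\deg_{G_v}(w)=2.$$
So $H=G_{\{v,w\}}$ is obtained from $G_w$ by deleting only $v$ and its two
neighbors on $D$. Consequently, every vertex of $H$ lies on a cycle of $H$,
except possibly the ends of the edge $e$ of $D$ opposite $v$. Now let $xy$ be the
edge of $C^i$ opposite $w$. It is an edge of $H$. Since $C^i$ is basic in $G_v$,
one of its ends, say $x$, has degree $2$ in $G_v$ and is therefore a leaf of $H$.
So $x$ is an end of $e$, and hence $e=xy$. Both ends of $e$ are adjacent on $D$
to neighbors of $v$, which proves the claim.

\smallskip
Suppose that $\delta\ge3$. The vertices $c_2,c_4,c_5$ of $C^1$ have degree $2$ in
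$G_v$. By (G1), they have degree $3$ in $G$ and $\delta=3$. The edges opposite
them are $c_4c_5$, $c_1c_2$ and $c_2c_3$. By the claim all five vertices of $C^1$
are marked, whereas at most three can be.

So $\delta=2$; say $N(v)=\{s,t\}$. Each $C^i$ has at least three vertices of
degree $2$ in $G_v$, and one of them, $w_i$, is unmarked. Then $w_i$ has degree
$2$ in $G$, and the set $F=\{s,t,w_1,\ldots,w_m\}$ is independent. By the claim,
each vertex of $C^i\setminus N[w_i]$ is adjacent to $s$ or $t$, so $F$ is
maximal. By \eqref{alpha} and Lemma \ref{vd},
$$m+2=|F|=\alpha(G)=1+\alpha(G_v)=2m+1.$$
Thus $m=1$. By (G2), each of $s$ and $t$ now has at most one neighbor besides
$v$. So they are two vertices of degree $2$ with a common neighbor, contrary to
the assumption of this case.
\end{proof}

We can now prove the classification. Conditions (1)--(5) below are those of
\cite[Theorem 2.4]{HMT}. Condition (6), which is implicit in \cite{BC}, is the one
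on which we run the induction.

\begin{thm}\label{main}
For a connected graph $G$ of girth at least $5$ and any field $k$, the following
are equivalent:
\begin{enumerate}
\item $G$ is well-covered and vertex decomposable;
\item $G$ is Cohen-Macaulay over $k$;
\item $G$ is a single vertex or $G\in\mathcal{PC}$;
\item $G\in\mathcal{SC}$;
\item $G\in\mathcal{SQC}$;
\item $G$ is well-covered, and $G_S$ is not a $7$-cycle for any independent set
$S$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{standard} gives $(1)\Longrightarrow(2)\Longrightarrow(6)$. By Lemma
\ref{classes}, each of (3), (4) and (5) says that $G$ has a tiling, and this
implies (1) by Lemma \ref{vd}.

It remains to show that a graph $G$ satisfying (6), connected or not, has a
tiling. We use induction on $|V(G)|$, starting from the empty graph. Condition
(6) passes from $G$ to $G_S$. So $G_S$ has a tiling for every nonempty
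independent set $S$. By (6), no component of $G$ is a $7$-cycle. Hence, by
Proposition \ref{key}, $G$ has a vertex of degree at most $1$ or a $5$-cycle with
two nonadjacent vertices of degree $2$. Lemma \ref{extend} now gives a tiling
of $G$.
\end{proof}

Connectedness was needed only for the wording of (3). Since a tiling contains
every piece, the theorem can be restated as follows.

\begin{cor}
A graph of girth at least $5$ is Cohen-Macaulay if and only if each of its
vertices lies in exactly one piece. \qed
\end{cor}

\end{document}
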